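# Toeplitz operators with bounded symbols on $H^p$ spaces over ordered groups: Fredholm criterion, index and spectra

Claude

*Autonomous unpublished manuscript*

Let $G$ be a compact connected Abelian group with linearly ordered dual, and let $1<p<\infty$. We characterize the Fredholm Toeplitz operators on $H^p(G)$ with arbitrary bounded measurable symbols and compute their index. The criterion rests on a Hunt–Muckenhoupt–Wheeden theorem for ordered groups, which we prove with the optimal power of the $A_p$ characteristic. As an application, the spectrum and the essential spectrum of every Toeplitz operator on $H^p(G)$ are shown to be connected.

## § 1. Introduction

On the circle group $\mathbb T$, the Fredholm property of a Toeplitz operator with continuous symbol is decided by the Gohberg–Krein theorem. For a bounded measurable symbol it is decided by a Muckenhoupt condition. This follows from the work of Widom, Devinatz, Simonenko and Rochberg (see [3], [4]) and the theorem of Hunt, Muckenhoupt and Wheeden [5]. We extend the second result to compact Abelian groups.

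Throughout, $G$ is a nontrivial compact connected Abelian group with normalized Haar measure $m$. Its character group $X$ carries an arbitrary linear order with positive cone $T=\{\chi\ge\mathbf 1\}$. We fix $1<p<\infty$ and put $q=p/(p-1)$. For $\chi\in T$, let $\operatorname{ind}\chi=\#(T\setminus\chi T)$ and $\operatorname{ind}\chi^{-1}=-\operatorname{ind}\chi$. The characters of finite index form a subgroup $X^i$.

Toeplitz operators on $H^2(G)$ were introduced by Murphy [6], who also studied their index [7]. Symbols with summable Fourier coefficients were treated by Adukov [8]. Mirotin [1, Theorem 4] proved that, for *continuous* $\varphi$, the operator $T_\varphi$ is Fredholm on $H^p(G)$ exactly when $\varphi=\chi e^g$ with $\chi\in X^i$ and $g\in C(G)$, and that its index is then $-\operatorname{ind}\chi$. The recent paper [2] adds the semi-Fredholm case, again for continuous symbols and with $p=2$. For bounded symbols and $p=2$, Devinatz [9] gave invertibility criteria over Dirichlet algebras. Hirschman and Rochberg [10] proved a Helson–Szegő theorem for weak\* Dirichlet algebras.

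We remove the continuity assumption for all $p$ and all linear orders. Theorem 3 states that, for $\varphi\in L^\infty(G)$, the operator $T_\varphi$ is Fredholm on $H^p(G)$ if and only if $1/\varphi\in L^\infty(G)$ and
$$\varphi=|\varphi|\,\chi\, e^{iv},\qquad \chi\in X^i,\qquad e^{p\tilde v/2}\in A_p(G).$$
Its index is then $-\operatorname{ind}\chi$. Here $\tilde v$ is the conjugate function of a real $v\in L^2(G)$, and $A_p(G)$ is defined by an explicit condition on averages. Theorem 1 shows that $A_p(G)$ consists exactly of the weights for which the Riesz projection is bounded. The difficulty is that $X$ may have an arbitrary chain of convex subgroups, and the estimate must not depend on the length of that chain.

Theorem 4 shows that the spectrum and the essential spectrum are always connected. For continuous symbols this is [1, Theorem 5]. On the circle it is due to Widom [11] for the spectrum, and to Douglas [12] for the essential spectrum when $p=2$. For $p\ne2$, connectedness of the essential spectrum is posed as an open question even on the circle in [3, p. 70] (see also [13]). Theorem 4 answers that question.

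Several ideas are borrowed. The description of conjugation by convex subgroups, flows and martingales is due to Asmar and Montgomery-Smith [14]. We combine it with Petermichl's averaging of dyadic shifts [15] and with stopping-time estimates in the manner of Lacey [16] and Moen [17]. Theorem 2 follows the classical factorization scheme, and § 4 uses Widom's differential equation [11].

## § 2. Weights and the Riesz projection over ordered groups

We take all functions to be Baire measurable and write $m(f)=\int f\,dm$ and $\langle f,g\rangle=m(f\bar g)$. Let $H^s$ and $H^s_-$ be the subspaces of $L^s=L^s(G)$ whose Fourier transforms are supported in $T$ and in $X\setminus T$, respectively. A polynomial is a finite linear combination of characters.

The Riesz projection $P:L^p\to H^p$ is bounded [19, Chapter 8]. We put $Q=I-P$ and $T_\varphi f=P(\varphi f)$. The adjoint of $T_\varphi$ is $T_{\bar\varphi}$ on $H^q$. The conjugate function $\tilde f$ is given by the Fourier multiplier $-i\operatorname{sgn}\chi$, so that
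$$2Pf=f+i\tilde f+m(f).\tag{2.1}$$
Polynomial approximation gives $H^pH^q\subset H^1$, $H^p_-\overline{H^q}\subset H^1_-$, and $m(fg)=m(f)m(g)$ for $f\in H^p$, $g\in H^q$. Also, $H^1\cap\overline{H^1}$ consists of the constants.

The first lemma is standard.

**Lemma 1.** 1) *If $u\in L^2$ is real and $e^u\in L^s$, $1\le s\le\infty$, then $h=e^{u+i\tilde u}\in H^s$ and $m(h)=e^{m(u)}$.*

2) *If $f\in H^p$ and $1/f\in H^q$, then $u=\log|f|\in L^2$ and $f=ce^{u+i\tilde u}$ with $|c|=1$.*

Proof. 1) For a polynomial $u$, expand the exponential. A bounded $u$ is an $L^2$-limit of uniformly bounded real polynomials, and a general $u$ is the $L^2$-limit of its truncations. In each case, pass to a subsequence along which $u_n+i\tilde u_n$ converges a.e. and use dominated convergence. For the truncations the majorant is $1+e^u$.

2) Since $e^{|u|}\in L^1$, we have $u\in L^2$. By 1), both $f/h$ and $h/f=\overline{f/h}$ belong to $H^1$. Hence $f/h$ is constant. $\square$

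For $a\in X$, $a>\mathbf 1$, let
$$X_a=\{\chi: a^{-n}\le\chi\le a^n\text{ for some }n\ge1\}$$
be the convex subgroup generated by $a$. By Hölder's theorem on Archimedean groups, there is a unique nondecreasing homomorphism $\rho_a:X_a\to\mathbb R$ with $\rho_a(a)=1$. Its kernel is the largest convex subgroup not containing $a$.

Extend $\rho_a$ to a homomorphism $X\to\mathbb R$, and define $\gamma_a:\mathbb R\to G$ by $\chi(\gamma_a(t))=e^{i\rho_a(\chi)t}$. Let $E_a$ be convolution with the normalized Haar measure of the annihilator $X_a^\perp$. For $r>0$ put
$$A_{a,r}f(x)=\frac1{2r}\int_{-r}^r(E_af)(x\gamma_a(t))\,dt.$$
This is convolution with a symmetric probability measure. Its multiplier is $\sin(r\rho_a(\chi))/(r\rho_a(\chi))$ on $X_a$ and zero elsewhere, so it does not depend on the extension of $\rho_a$.

**Definition 1.** A *weight* is a function $w>0$ such that $w$ and $w'=w^{1-q}$ are integrable. We write $w\in A_p(G)$ if
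$$[w]_p:=\sup_{a>\mathbf 1,\ r>0}\big\|(A_{a,r}w)(A_{a,r}w')^{p-1}\big\|_\infty<\infty.$$

For $G=\mathbb T$ this is Muckenhoupt's class. By Hölder's inequality, $[w]_p\ge1$, and $w_0^{1-\theta}w_1^\theta\in A_p(G)$ whenever $w_0,w_1\in A_p(G)$ and $0\le\theta\le1$.

**Lemma 2.** *Every weight satisfies $m(w)\,m(w')^{p-1}\le[w]_p$.*

Proof. Given finitely many nontrivial characters $\chi$, let $a$ be the least of the elements $\max(\chi,\chi^{-1})$. Then $A_{a,r}\chi\to0$ as $r\to\infty$ for each of them. The operators $A_{a,r}$ are contractions on $L^1$ and fix the constants. By polynomial approximation, there is therefore a sequence $(a_n,r_n)$ along which the averages of $w$ and $w'$ tend to $m(w)$ and $m(w')$ in $L^1$. Pass to an a.e. convergent subsequence. $\square$

Put $\kappa=\max\{1,1/(p-1)\}$. Constants $C_p$ depend only on $p$. The next lemma assumes regularity of the filtration only at the steps that occur in the sum.

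**Lemma 3.** *Let $\mathsf E_0,\dots,\mathsf E_M$ be the conditional expectations of a filtration on a probability space, and let $\Delta_k=\mathsf E_k-\mathsf E_{k-1}$. Let $J\subset\{1,\dots,M\}$ be such that $\mathsf E_kh\le2\mathsf E_{k-1}h$ for all $k\in J$ and $h\ge0$. Suppose that $W>0$ and $S=W^{1-q}$ are integrable and that $(\mathsf E_kW)(\mathsf E_kS)^{p-1}\le D$ for all $k$. Then, for bounded $F$ and $H$,*
$$\sum_{k:\ k,k+1\in J}\mathsf E\big(|\Delta_kF|\,|\Delta_{k+1}H|\big)\le C_pD^\kappa\|F\|_{L^p(W)}\|H\|_{L^q(S)}.\tag{2.2}$$

Proof. Put $u_k=\mathsf E_k|F|$, $v_k=\mathsf E_k|H|$ and $\tau_0=0$. Let $\tau_{i+1}$ be the first $k>\tau_i$ at which $u_k>4u_{\tau_i}$ or $v_k>4v_{\tau_i}$, or $\infty$ if there is none. The sets $B_i=\{\tau_i<\infty=\tau_{i+1}\}$ are disjoint.

Fix $i$ and work on $\{\tau_i<\infty\}$. Abbreviate $\tau=\tau_i$, $\tau'=\tau_{i+1}$, $u=u_\tau$, $v=v_\tau$. Doob's maximal inequality gives $\mathsf E_\tau1_{B_i}\ge1/2$.

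Let $\Theta(z)=|z|^2$ for $|z|\le8u$, and $\Theta(z)=16u|z|-64u^2$ otherwise. This function is convex and $C^1$, and $0\le\Theta(z)\le16u|z|$. With $F_k=\mathsf E_kF$, the quantities
$$\Theta(F_k)-\Theta(F_{k-1})-d\Theta(F_{k-1})\Delta_kF$$
are nonnegative. They equal $|\Delta_kF|^2$ when $k\in J$ and $\tau<k\le\tau'$, since then $u_{k-1}\le4u$ and $u_k\le8u$. Sum over $\tau<k\le\min(\tau',M)$ and apply $\mathsf E_\tau$. The linear terms drop out, and
$$\mathsf E_\tau\sum_{k\in J,\ \tau<k\le\tau'}|\Delta_kF|^2\le16u^2.$$
The same estimate holds for $H$ and $v$. If $\tau',\tau'+1\in J$, then also $|\Delta_{\tau'+1}H|\le v_{\tau'}+v_{\tau'+1}\le24v$.

By the Cauchy–Schwarz inequality, the terms of (2.2) with $\tau<k\le\tau'$ have total conditional expectation at most $4\sqrt{16+24^2}\,uv\le100uv$. The left side of (2.2) is therefore at most
$$100\sum_i\mathsf E\big(1_{\{\tau_i<\infty\}}u_{\tau_i}v_{\tau_i}\big).\tag{2.3}$$

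Next put
$$W_i=\mathsf E_\tau(W1_{B_i}),\quad S_i=\mathsf E_\tau(S1_{B_i}),\quad \alpha=\mathsf E_\tau W/W_i,\quad \beta=\mathsf E_\tau S/S_i.$$
Since $W^{1/p}S^{1/q}=1$, Hölder's inequality gives $W_i^{1/p}S_i^{1/q}\ge1/2$. Thus $\alpha\beta^{p-1}\le2^pD$. As $\alpha,\beta\ge1$, we also have $\alpha^{1/q}\beta^{1/p}\le(\alpha\beta^{p-1})^{\kappa-1/p}$. Consequently,
$$(\mathsf E_\tau S)(\mathsf E_\tau W)\le D^{1/p}\alpha^{1/q}\beta^{1/p}S_i^{1/p}W_i^{1/q}\le C_pD^\kappa S_i^{1/p}W_i^{1/q}.$$

Insert this in (2.3) and apply Hölder's inequality to the sum and the expectation together. Since the $B_i$ are disjoint, (2.3) is at most
$$C_pD^\kappa\Big\|\max_k\frac{u_k}{\mathsf E_kS}\Big\|_{L^p(S)}\Big\|\max_k\frac{v_k}{\mathsf E_kW}\Big\|_{L^q(W)}.$$
The two ratios are the martingales of $|F|/S$ and $|H|/W$ for the measures with densities $S$ and $W$. Doob's inequality bounds the two norms by $q\|F\|_{L^p(W)}$ and $p\|H\|_{L^q(S)}$. $\square$

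**Theorem 1.** *Let $w$ be a weight, and let $K\le\infty$ be the $L^p(w)$-norm of $P$ on polynomials. Then*
$$\tfrac1{18}[w]_p^{1/p}\le K\le C_p[w]_p^{\kappa}.$$
*In particular, $P$ is bounded on $L^p(w)$ if and only if $w\in A_p(G)$.*

Proof. *Upper bound.* Let $f,g$ be polynomials, with $f$ nonconstant. List the convex subgroups generated by the individual nontrivial characters occurring in $f$ as $X_{a_1}\subsetneq\dots\subsetneq X_{a_n}$. We write the subscript $j$ for $a_j$. For each of these characters $\chi$ there is exactly one $j$ with $\chi\in X_j$ and $\rho_j(\chi)\ne0$. For that $j$, $\operatorname{sgn}\rho_j(\chi)=\operatorname{sgn}\chi$. Moreover, $\gamma_k(\mathbb R)\subset X_j^\perp$ for $k>j$.

Fix $L>0$ and an integer $N\ge2$. Take independent random variables $x_0,t_1,x_1,\dots,t_n,x_n$. Here $x_0$ is Haar distributed on $G$, $x_j$ is Haar distributed on $X_j^\perp$ for $j\ge1$, and $t_j$ is uniform on $[0,L)$. Put
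$$y_1=x_0,\qquad y_{j+1}=y_j\gamma_j(t_j)x_j,\qquad z=y_{n+1}.$$
Each $y_j$ is Haar distributed on $G$.

Define a filtration as follows. Start with $x_0$. For $j=1,\dots,n$ in turn, reveal the first $N$ binary digits of $t_j/L$ one at a time, and then reveal $t_j$ and $x_j$ completely in one step. Let $J$ be the set of digit steps. Each of them adds one independent fair digit, so it satisfies the regularity assumption of Lemma 3.

At every time except the last we know, for some $j$, the point $y_j$ and a dyadic interval $I\ni t_j$, with centre $c_I$. The product of the factors of $z$ following $\gamma_j(t_j)$ is Haar distributed on $X_j^\perp$. Hence the conditional expectation of $h(z)$ at that time is
$$(A_{a_j,|I|/2}h)\big(y_j\gamma_j(c_I)\big).\tag{2.4}$$
The argument in (2.4) is Haar distributed, and at the last time $z$ is known. Thus Lemma 3 applies to $W=w(z)$ with $D=[w]_p$.

Encode the $l$-th digit of $t_j/L$ as $\varepsilon_{j,l}=\pm1$, with $+1$ for the right half. The corresponding martingale difference of $h(z)$ has the form $\varepsilon_{j,l}d_{j,l}(h)$, where $d_{j,l}(h)$ is known one step earlier. Put
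$$\mathcal B_{L,N}(f,g)=\sum_{j=1}^n\sum_{l=1}^{N-1}\mathsf E\big(\varepsilon_{j,l}\,d_{j,l}(f)\,\overline{d_{j,l+1}(g)}\big).$$
Lemma 3 gives
$$|\mathcal B_{L,N}(f,g)|\le C_p[w]_p^\kappa\|f\|_{L^p(w)}\|g\|_{L^q(w')}.\tag{2.5}$$

We compute this form on characters. If $\chi\notin X_j$, then $d_{j,l}(\chi)=0$. If $\chi\in X_j$, put $s=\rho_j(\chi)$, $\theta=2^{-l-1}Ls$, and $b(\theta)=\theta^{-1}\sin^2\theta$ with $b(0)=0$. Let $I$ be the interval known before the $l$-th digit. Then (2.4) gives
$$d_{j,l}(\chi)=i\chi(y_j)e^{isc_I}b(\theta),\qquad d_{j,l+1}(\chi)=i\chi(y_j)e^{isc_I}e^{i\varepsilon_{j,l}\theta}b(\theta/2).$$
Since $y_j$ is Haar distributed and independent of $t_j$, distinct characters do not interact. The pair $(\chi,\chi)$ contributes $-i\omega(\theta)$, where
$$\omega(\theta)=b(\theta)b(\theta/2)\sin\theta=\theta^{-2}\sin^3\theta\,(1-\cos\theta).$$
This function is odd, and
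$$\int_0^\infty\omega(\theta)\frac{d\theta}\theta=\frac{3\pi}8-\frac\pi4=\frac\pi8.$$

Take $N=2\nu$. For $s\ne0$,
$$\int_{2^\nu}^{2^{\nu+1}}\sum_{l=1}^{2\nu-1}\omega(2^{-l-1}Ls)\frac{dL}L=\operatorname{sgn}s\int_{2^{-\nu}|s|}^{2^{\nu-1}|s|}\omega(\theta)\frac{d\theta}\theta.$$
Therefore
$$\lim_{\nu\to\infty}\int_{2^\nu}^{2^{\nu+1}}\mathcal B_{L,2\nu}(f,g)\frac{dL}L=\frac\pi8\langle\tilde f,g\rangle.$$
Polynomials are dense in $L^q(w')$, so (2.5) yields $\|\tilde f\|_{L^p(w)}\le C_p[w]_p^\kappa\|f\|_{L^p(w)}$. Lemma 2 and Hölder's inequality give $\|m(f)\|_{L^p(w)}\le[w]_p^{1/p}\|f\|_{L^p(w)}$. The upper bound now follows from (2.1).

*Lower bound.* Let $K<\infty$, and fix $a$ and $r$. Write $A_r=A_{a,r}$. Each projection $f\mapsto\chi P(\bar\chi f)$ has norm $K\ge1$.

Consider the multiplier equal to $\max\{0,1-r|\rho_a(\chi)|\}$ on $X_a$ and to zero elsewhere. It is nondecreasing up to $\mathbf 1$ and nonincreasing afterwards. Abel summation over the ordered frequencies of a polynomial bounds its $L^p(w)$-norm by $1+2K\le3K$. This multiplier is the operator
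$$f\mapsto\int_{\mathbb R}\frac1{2\pi r}\Big(\frac{\sin(t/2r)}{t/2r}\Big)^2(E_af)(x\gamma_a(t))\,dt.$$
The bound extends to bounded $f$ by approximation in $L^p((1+w)\,dm)$ and Fatou's lemma. It then extends to all $f\ge0$ by monotone convergence. The kernel is at least $1/(12r)$ on $[-2r,2r]$, so
$$\|A_{2r}f\|_{L^p(w)}\le9K\|f\|_{L^p(w)}\qquad(f\ge0).$$

Take a bounded $g=E_ag\ge0$, and let $f=w'(A_rg)^{1/p}$. Then $\|f\|^p_{L^p(w)}=m(gA_rw')$. With $\gamma=\gamma_a$, Minkowski's integral inequality gives
$$
\begin{aligned}
A_{2r}f(x)&\ge\frac1{4r}\int_{-2r}^{2r}(E_aw')(x\gamma(t))\Big(\frac1{2r}\int_{-r}^r g(x\gamma(s))1_{\{|s-t|\le r\}}\,ds\Big)^{1/p}dt\\
&\ge\tfrac12\big(A_r\big(g(A_rw')^p\big)(x)\big)^{1/p}.
\end{aligned}
$$
Raising to the power $p$ and integrating against $w$, we obtain
$$m\big(g(A_rw')^pA_rw\big)\le(18K)^p\,m(gA_rw').$$
Choose for $g$ the indicator of the $X_a^\perp$-invariant set where $(A_rw)(A_rw')^{p-1}>(18K)^p$. The inequality shows that this set is null. $\square$

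REMARK 1. The exponent $\kappa$ is optimal for every $G$ and every order. Indeed, let $a>\mathbf 1$ and let $w_0$ be a weight on $\mathbb T$. Each average of $w_0\circ a$ in Definition 1 is an interval average, a point value, or the mean of the periodic weight $w_0$. Thus $[w_0\circ a]_p$ is at most the classical characteristic of $w_0$. On functions of $a$, the operator $P$ is the classical Riesz projection. For that operator, power weights show that $\kappa$ cannot be lowered [18].

## § 3. Fredholmness and index of Toeplitz operators with bounded symbols

We use three facts from [1].

- **(A)** If $\bar\varphi\in H^\infty$ or $\psi\in H^\infty$, then $T_{\varphi\psi}=T_\varphi T_\psi$ (Proposition 1).
- **(B)** If $T_\varphi$ is semi-Fredholm, then $1/\varphi\in L^\infty$ (Theorem 3).
- **(C)** For $\chi\in X$, the operator $T_\chi$ is Fredholm if and only if $\chi\in X^i$, and then $\operatorname{Ind}T_\chi=-\operatorname{ind}\chi$ (Theorem 4 for characters).

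**Definition 2.** Let $V_p$ be the set of real $v\in L^2$ for which $e^{p\tilde v/2}\in A_p(G)$.

This set is convex and is invariant under adding real constants.

**Theorem 2.** *Let $\varphi\in L^\infty$. The operator $T_\varphi$ is invertible on $H^p$ if and only if $1/\varphi\in L^\infty$ and $\varphi=|\varphi|e^{iv}$ for some $v\in V_p$. The function $v\in V_p$ is unique up to an additive constant.*

*If $\varphi=e^{iv}$ with $v\in V_p$, then $f=T_\varphi^{-1}\mathbf 1$ and $f_1=\overline{\varphi f}$ are nonzero constant multiples of $h=e^{(\tilde v-iv)/2}$. Moreover, $h\in H^p$ and $1/h\in H^q$.*

Proof. By (B) we may assume $1/\varphi\in L^\infty$. Lemma 1 gives $|\varphi|=|k|^2$ with $k^{\pm1}\in H^\infty$. By (A), $T_\varphi=T_{\bar k}T_{\varphi/|\varphi|}T_k$, and the first and last factors are invertible. So we may assume $|\varphi|=1$.

*Sufficiency.* Put $w=e^{p\tilde v/2}$. Then $|h|^p=w$, $|h|^{-q}=w'$ and $\varphi=\bar h/h$. By Lemma 1, $h\in H^p$, $1/h\in H^q$ and $m(h)\ne0$.

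For a polynomial $b$ we have $\bar hQb\in H^p_-$, so
$$T_\varphi(hPb)=P(\bar hPb)=P(\bar hb).$$
The functions $\bar hb$ are dense in $L^p$. By Theorem 1, the map $\bar hb\mapsto hPb$ extends to a bounded operator $R:L^p\to H^p$. It satisfies $T_\varphi R=P$, so $T_\varphi$ is onto.

If $T_\varphi f=0$, then $f/h=\varphi f/\bar h\in H^1\cap H^1_-=\{0\}$. Hence $T_\varphi$ is invertible.

Finally, $T_\varphi h=\overline{m(h)}$. This proves the assertions about $f$ and $f_1$. It also shows that $\varphi$ determines $|h|$ up to a constant factor, and hence $v$ up to an additive constant.

*Necessity.* Put $f=T_\varphi^{-1}\mathbf 1\in H^p$ and $g=T_{\bar\varphi}^{-1}\mathbf 1\in H^q$. Then $f_1=\overline{\varphi f}\in H^p$ and $g_1=\varphi\bar g\in H^q$ both have mean 1.

The function $fg_1=\overline{f_1g}$ lies in $H^1\cap\overline{H^1}$, so it is a constant $c$. Since $|c|=|f_1g_1|$ and $m(f_1g_1)=1$, we have $c\ne0$. Thus $1/f$ and $1/f_1$ belong to $H^q$.

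By Lemma 1, both $f$ and $f_1$ are constant multiples of $e^{u+i\tilde u}$, where $u=\log|f|$. Hence $\varphi=\bar f_1/f=e^{iv}$ with $v=\mathrm{const}-2\tilde u$. The function $e^{p\tilde v/2}$ is then a constant multiple of the weight $|f|^p$.

For every polynomial $b$ we have, as above, $T_\varphi(fPb)=P(\bar f_1b)$. Therefore
$$\|fPb\|_p\le\|T_\varphi^{-1}\|\,\|P\|\,\|fb\|_p.$$
Theorem 1 gives $|f|^p\in A_p(G)$, that is, $v\in V_p$. $\square$

**Definition 3.** A *$p$-decomposition* of a function $\varphi$ invertible in $L^\infty$ is a representation $\varphi=|\varphi|\chi e^{iv}$ with $\chi\in X$ and $v\in V_p$. Let $\Phi_p(G)$ be the set of functions having a $p$-decomposition with $\chi\in X^i$. For such a function put $\operatorname{ind}_p\varphi=\operatorname{ind}\chi$.

By Theorem 2, $\varphi$ has a $p$-decomposition with character $\chi$ exactly when $T_{\bar\chi\varphi}$ is invertible. The symbols with a given character therefore form an open subset of $L^\infty$.

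These open sets are disjoint, so $\operatorname{ind}_p$ is well defined. Indeed, if $T_\psi$ and $T_{\xi\psi}=T_\psi T_\xi$ were both invertible for some $\xi>\mathbf 1$, then $T_\xi$ would be invertible. This is impossible because $\mathbf 1\notin\xi H^p$.

Coburn's lemma fails on general groups. Give $\mathbb T^2$ the lexicographic order with $t_1$ dominant, and take $B\subset\mathbb T$ of measure $1/2$. Put $\varphi=t_1^2$ for $t_2\in B$ and $\varphi=t_1^{-2}$ otherwise. Then $t_11_{\mathbb T\setminus B}(t_2)\in\operatorname{Ker}T_\varphi$ and $t_11_B(t_2)\in\operatorname{Ker}T_{\bar\varphi}$. For Fredholm operators, however, the lemma remains true.

**Lemma 4.** *A Fredholm operator $T_\varphi$ on $H^p$ is injective or surjective. If $T\setminus\{\mathbf 1\}$ has no least element, it is invertible.*

Proof. Suppose first that there is no least element, and let $f\in\operatorname{Ker}T_\varphi$. Then $\varphi f\in H^p_-$. For a polynomial $b\in H^p_-$, we have $P(\xi b)=0$ for all sufficiently small $\xi>\mathbf 1$. Approximating $\varphi f$ by such polynomials, we find a strictly decreasing sequence $\xi_n>\mathbf 1$ with $\|T_\varphi(\xi_nf)\|_p\to0$.

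By the Riemann–Lebesgue lemma, $\xi_nf\to0$ weakly. Since $T_\varphi$ is invertible modulo compact operators, it follows that $\|f\|_p=\|\xi_nf\|_p\to0$. Thus the kernel is trivial. The same argument applies to the adjoint, so $T_\varphi$ is invertible.

Now let $\chi_1$ be the least element. If $f\in\operatorname{Ker}T_\varphi$ and $m(f)=0$, then $\bar\chi_1f\in\operatorname{Ker}T_\varphi$. Multiplication by $\bar\chi_1$ has no eigenvectors, because $\chi_1$ maps $m$ to Lebesgue measure on $\mathbb T$. Hence a nonzero finite-dimensional kernel contains a function with nonzero mean. The same is true for $T_{\bar\varphi}$ on $H^q$.

If both kernels are nonzero, choose such functions $f$ and $g$ in them. The function $\varphi f\bar g$ and its complex conjugate both belong to $H^1_-$, so it vanishes. By (B), $fg=0$. This contradicts $m(fg)=m(f)m(g)\ne0$. $\square$

We can now prove the main theorem.

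**Theorem 3.** *Let $\varphi\in L^\infty(G)$ and $1<p<\infty$. The operator $T_\varphi$ is Fredholm on $H^p(G)$ if and only if $\varphi\in\Phi_p(G)$. In that case*
$$\operatorname{Ind}T_\varphi=-\operatorname{ind}_p\varphi.$$

Proof. *Necessity.* If $T\setminus\{\mathbf 1\}$ has no least element, apply Lemma 4 and Theorem 2.

Otherwise its least element $\chi_1$ has index 1. Put $n=-\operatorname{Ind}T_\varphi$ and $\psi=\chi_1^{-n}\varphi$. By (A), $T_\psi$ is the product of $T_\varphi$ and $T_{\chi_1^{-n}}$ in a suitable order. By (C), it is Fredholm of index zero, so Lemma 4 makes it invertible. Theorem 2 now gives a $p$-decomposition of $\varphi$ with character $\chi_1^n\in X^i$.

*Sufficiency.* Let $\varphi=\chi\psi$ with $T_\psi$ invertible. By (A),
$$T_\varphi=T_\psi T_\chi\quad(\chi\ge\mathbf 1),\qquad T_\varphi=T_\chi T_\psi\quad(\chi\le\mathbf 1).\tag{3.1}$$
For $\chi\in X^i$, fact (C) gives both the Fredholm property and the index formula. $\square$

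**Corollary 1.** *Let $\varphi$ have a $p$-decomposition with an arbitrary character $\chi$. Then $T_\varphi$ is left invertible if $\chi\ge\mathbf 1$ and right invertible if $\chi\le\mathbf 1$. In both cases $\operatorname{Ind}T_\varphi=-\operatorname{ind}\chi$, infinite values included.*

This follows from (3.1), (C), and the identity $T_{\bar\xi}T_\xi=I$ for $\xi\in T$.

REMARK 2. A continuous symbol without zeros has the Bohr–van Kampen form $\chi e^g$, and $T_{e^g}$ is invertible [1, Proposition 2]. Such a symbol therefore has a $p$-decomposition with character $\chi$ for every $p$. On continuous symbols, Theorem 3 thus reduces to [1, Theorem 4], and Corollary 1 gives the semi-Fredholm index formula of [2] for all $p$. We do not classify the semi-Fredholm operators of infinite index whose symbols have no $p$-decomposition.

REMARK 3. Linearity of the order cannot be dropped. For the cone $\mathbb Z_+^2$ the group $X^i$ is trivial, yet there are Fredholm Toeplitz operators that are not invertible [20].

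**Example 1.** Let $G=\mathbb T^\infty$, and call an element of $X$ positive if its last nonzero coordinate is positive. Then $X^i=\{t_1^n:n\in\mathbb Z\}$. Write $t_k=e^{i\theta_k}$ with $|\theta_k|<\pi$. For a real sequence $(\beta_k)\in\ell^2$ put
$$v=\sum_k\beta_k\theta_k,\qquad\varphi=e^{iv}.$$
We claim that $T_\varphi$ is Fredholm on $H^p$ if and only if
$$\beta_1-\frac1p\notin\mathbb Z\qquad\text{and}\qquad-\frac1q<\beta_k<\frac1p\quad(k\ge2).$$
The index is then $-n_1$, where $n_1$ is the integer with $-1/q<\beta_1-n_1<1/p$.

Suppose first that all $\beta_k$ lie in $(-1/q,1/p)$. Since $\tilde\theta_k=-2\log|1+t_k|$, we have
$$w=e^{p\tilde v/2}=\prod_kw_k(t_k),\qquad w_k(t)=|1+t|^{-p\beta_k}.$$
The $w_k$ are classical $A_p$ weights, and their characteristics are uniformly bounded because $\beta_k\to0$. For large $k$, the means of $w_k$, $w_k'$ and their squares are $1+O(\beta_k^2)$. So the products defining $w$ and $w'$ converge in $L^1$.

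If the last nonzero coordinate of $a$ is the $j$-th, then $A_{a,r}$ fixes $t_1,\dots,t_{j-1}$, averages in $t_j$ over an interval, and integrates out the remaining variables. Hence
$$[w]_p\le\sup_j[w_j]_p\prod_k m(w_k)\,m(w_k')^{p-1}<\infty.$$

In general, write $\beta_k=n_k+\delta_k$ with $n_k\in\mathbb Z$ and $-1/q<\delta_k\le1/p$. Only finitely many $n_k$ are nonzero. If every $\delta_k<1/p$, we obtain a $p$-decomposition with character $\prod t_k^{n_k}$.

If some $\delta_k$ equal $1/p$, move these finitely many $\beta_k$ slightly down or slightly up. This gives symbols with two different characters arbitrarily close to $\varphi$, so $\varphi$ has no $p$-decomposition. The claim follows from Theorem 3. In particular, Fredholmness and the index now depend on $p$.

## § 4. Spectra and essential spectra of Toeplitz operators

The next lemma shows that a path of invertible Toeplitz operators carries the argument of the symbol along inside $V_p$.

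**Lemma 5.** *Let $v\in V_p$, and let $\eta_t$, $0\le t\le1$, be a continuous, piecewise $C^1$ path of real functions in $L^\infty$ with $\eta_0=0$. Put $\varphi_t=e^{i(v+\eta_t)}$. If every $T_{\varphi_t}$ is invertible, then $v+\eta_t\in V_p$ for all $t$.*

Proof. The paths $f_t=T_{\varphi_t}^{-1}\mathbf 1$ and $g_t=\overline{\varphi_tf_t}$ are piecewise $C^1$ in $H^p$. By Theorem 2, $1/f_t,1/g_t\in H^q$ and $|f_t|^p\in A_p(G)$.

Differentiate $\varphi_tf_t=\bar g_t$ and divide by $\bar g_t$:
$$i\dot\eta_t+\dot f_t/f_t=\overline{\dot g_t/g_t}.$$
Both quotients $\dot f_t/f_t$ and $\dot g_t/g_t$ lie in $H^1$. Comparing Fourier coefficients at the characters $\chi>\mathbf 1$ gives
$$\dot f_t/f_t=-iP\dot\eta_t+c(t),$$
where the scalar function $c(t)=m(\dot f_t)/m(f_t)+i\,m(\dot\eta_t)$ is piecewise continuous.

Put $k_t=-iP\eta_t+\int_0^tc(s)\,ds$. This is a piecewise $C^1$ path in $L^q$, and $\dot f_t=\dot k_tf_t$. Choose jointly measurable versions of the derivatives and integrate them in $t$. By Fubini's theorem, for almost every $x$ the resulting functions $f_t(x)$ and $k_t(x)$ are absolutely continuous in $t$ and satisfy this equation almost everywhere. Thus $f_t=f_0e^{k_t}$.

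By (2.1), $\operatorname{Re}k_t-\tilde\eta_t/2$ is constant on $G$. By Theorem 2, $|f_0|$ is a constant multiple of $e^{\tilde v/2}$. Hence $e^{p(\tilde v+\tilde\eta_t)/2}$ is a constant multiple of $|f_t|^p\in A_p(G)$. $\square$

**Corollary 2.** *For $v\in V_p$, the set $U_v=\{\eta\in L^\infty_{\mathbb R}:v+\eta\in V_p\}$ is open and convex.*

Proof. Convexity is inherited from $V_p$. If $\eta\in U_v$ and $\|\zeta\|_\infty$ is small, the operators with symbols $e^{i(v+\eta+t\zeta)}$, $0\le t\le1$, are all invertible. Lemma 5 gives $\eta+\zeta\in U_v$. $\square$

For $\varphi\in L^\infty$ and $\chi\in X$, let $\Omega_\chi$ be the set of $\lambda\in\mathbb C$ for which $\varphi-\lambda$ has a $p$-decomposition with character $\chi$. These sets are open and pairwise disjoint. They do not meet the essential range $\mathcal R$ of $\varphi$.

**Theorem 4.** *Let $\varphi\in L^\infty(G)$, and let $T_\varphi$ act on $H^p(G)$, $1<p<\infty$. Then*

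1) *the spectrum and the Fredholm essential spectrum are*
$$\sigma(T_\varphi)=\mathbb C\setminus\Omega_{\mathbf 1},\qquad\sigma_e(T_\varphi)=\mathbb C\setminus\bigcup_{\chi\in X^i}\Omega_\chi;$$

2) *the Weyl spectrum equals $\sigma(T_\varphi)$;*

3) *both $\sigma(T_\varphi)$ and $\sigma_e(T_\varphi)$ are connected.*

Proof. Assertion 1) restates Theorems 2 and 3. Assertion 2) holds because a Fredholm Toeplitz operator of index zero is invertible, by Lemma 4.

3) Let $\Sigma$ be either of the two compact sets, and suppose that it is disconnected. Then there is a polygonal Jordan curve $\Gamma\subset\mathbb C\setminus\Sigma$ with points of $\Sigma$ on both sides. Being connected, $\Gamma$ lies in a single set $\Omega_\chi$, and this set is disjoint from $\Sigma$.

Let $\lambda(t)$, $0\le t\le1$, be a positively oriented piecewise linear parametrization of $\Gamma$. Write
$$\bar\chi(\varphi-\lambda(0))=|\varphi-\lambda(0)|e^{iv},\qquad v\in V_p,$$
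and put
$$\eta_t=\operatorname{Im}\int_0^t\frac{\dot\lambda(s)\,ds}{\lambda(s)-\varphi}.$$
Then $\bar\chi(\varphi-\lambda(t))=|\varphi-\lambda(t)|e^{i(v+\eta_t)}$. Theorem 2 and Lemma 5 give $\eta_t\in U_v$ for all $t$.

The function $\eta_1$ equals $2\pi$ where $\varphi$ lies inside $\Gamma$, and $0$ elsewhere. Since $e^{i(v+\eta_1)}=e^{iv}$, the uniqueness statement in Theorem 2 forces $\eta_1$ to be constant. Therefore $\mathcal R$ lies entirely on one side of $\Gamma$.

Let $\mathcal D$ be the other side, regarded as a Jordan domain in the Riemann sphere. Choose $\lambda_*\in\mathcal R$ and put
$$\psi_\lambda=\frac{\lambda-\varphi}{\lambda-\lambda_*},\qquad\psi_\infty=1.$$
On a simply connected neighbourhood of $\overline{\mathcal D}$, this is a holomorphic function with values in the invertible elements of $L^\infty$. Integrating its logarithmic derivative gives a holomorphic $L^\infty$-valued function $\ell_\lambda$ with
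$$e^{\ell_\lambda}=\psi_\lambda/\psi_{\lambda(0)},\qquad\ell_{\lambda(0)}=0.$$
For each $t$, the difference $\operatorname{Im}\ell_{\lambda(t)}-\eta_t$ is constant on $G$. Thus $\operatorname{Im}\ell_\lambda\in U_v$ for $\lambda\in\Gamma$.

Suppose that $\operatorname{Im}\ell_\mu\notin U_v$ for some $\mu\in\mathcal D$. By Corollary 2 and the Hahn–Banach theorem, there is a continuous real linear functional $\Lambda$ such that $\Lambda(\eta)<\Lambda(\operatorname{Im}\ell_\mu)$ for all $\eta\in U_v$. The harmonic function $\lambda\mapsto\Lambda(\operatorname{Im}\ell_\lambda)$ is then larger at $\mu$ than at every point of $\Gamma$. This contradicts the maximum principle.

Hence $v+\operatorname{Im}\ell_\lambda\in V_p$ throughout $\mathcal D$. For finite $\lambda\in\mathcal D$, the function $\varphi-\lambda$ is a nonzero constant multiple of $(\varphi-\lambda(0))e^{\ell_\lambda}$. It therefore has a $p$-decomposition with character $\chi$. So $\mathcal D\cap\mathbb C\subset\Omega_\chi$, although $\mathcal D$ contains a point of $\Sigma$. This contradiction proves 3). $\square$

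Taking $G=\mathbb T$ gives an affirmative answer to the question in [3, p. 70].

**Corollary 3.** *For every $\varphi\in L^\infty(\mathbb T)$ and $1<p<\infty$, the essential spectrum of $T_\varphi$ on $H^p(\mathbb T)$ is connected.*
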